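\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pionealg}{\pi_1^{\mathrm{alg}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\tX}{\tilde X}
\newcommand{\tV}{\tilde V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\numberwithin{equation}{section}

\title{Surfaces with $K^2<4\chi$ and finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a minimal surface of general type with $K_S^2<4\chi(S)$ and no irregular \'etale cover. We prove that $|\pionealg(S)|\,(4\chi(S)-K_S^2)\le 16$, apart from four kinds of exceptions, each of which occurs. In particular $|\pionealg(S)|\le 16$, and this is sharp.

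For $K_S^2<3\chi(S)$ it follows that only Campedelli surfaces have a group of order at least 6, and that order 5 occurs exactly for $(\chi,K^2)=(1,1)$, $(1,2)$, $(2,5)$, $(3,8)$. The proof applies the equivariant minimal model program to a threefold cut out by the quadrics through the canonical image of an \'etale cover.
\end{abstract}
\maketitle

\section{Introduction}

A minimal surface of general type whose $K^2$ is small compared with $\chi$ has few \'etale covers, unless one of them is irregular. Suppose that $S$ has no irregular \'etale cover and that $K_S^2<3\chi(S)$. Mendes Lopes and Pardini proved that $|\pionealg(S)|\le 9$ (\cite{MP1}), and that for $K_S^2\le 3\chi(S)-2$ the order is at most 5, with equality only for Godeaux surfaces (\cite{MP2}). Ciliberto, Mendes Lopes and Pardini showed that order 8, like order 9, forces $S$ to be a Campedelli surface (\cite{CMP}). These papers leave open the orders 5, 6 and 7 on the line $K^2=3\chi-1$, and they give no bound for $K^2\ge 3\chi$. According to a conjecture of Reid (\cite{Re1}), the natural range for the problem is $K^2<4\chi$.

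Here we give a sharp bound in the whole of this range.

\begin{thm}\label{main}
Let $S$ be a minimal complex surface of general type with no irregular \'etale cover. Assume that $\delta:=4\chi(S)-K_S^2>0$ and set $G:=\pionealg(S)$. Then
\[
|G|\le 16/\delta,
\]
unless one of the following holds:
\begin{enumerate}
\item $G$ is a subgroup of $\Z_2^3$, or $G=\Z_3$;
\item $|G|=5$ and $\delta=4$;
\item $|G|=7$, $\chi(S)=3$ and $K_S^2=9$;
\item $|G|=9$ and $\delta=2$.
\end{enumerate}
In particular $|G|\le 16$, and $|G|\le 9$ if $K_S^2\le 4\chi(S)-2$.
\end{thm}

The bound is attained by the Burniat surfaces with $K^2=3$, whose group has order 16, and by the Campedelli surfaces with group $\Z_8$ (see \cite{BCP}). None of the four exceptions can be removed, and for $G=\Z_2^3$ the number $\delta$ is unbounded (see \S\ref{sec:ex}).

Below the line $K^2=3\chi$ we obtain the following strengthening of the theorem of \cite{CMP}. It determines all the invariants for which the order is at least 5.

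\begin{thm}\label{main3}
Let $S$ be a minimal complex surface of general type with $K_S^2<3\chi(S)$ and no irregular \'etale cover.
\begin{enumerate}
\item If $|\pionealg(S)|\ge 6$, then $\chi(S)=1$ and $K_S^2=2$.
\item If $|\pionealg(S)|=5$, then $(\chi(S),K_S^2)$ is $(1,1)$, $(1,2)$, $(2,5)$ or $(3,8)$. All four pairs occur.
\end{enumerate}
\end{thm}

Both results come from a statement about free actions.

\begin{thm}\label{free}
Let $V$ be a minimal regular surface of general type with $K_V^2<4\chi(V)-16$, and let $G$ be a group acting freely on $V$. Then one of the following holds:
\begin{itemize}
\item[(a)] $G$ is a subgroup of $\Z_2^2$, or $G=\Z_3$;
\item[(b)] $G=\Z_2^3$ and the canonical map of $V$ has degree $2$ onto a rational surface;
\item[(c)] $|G|=5$ and $K_V^2=4\chi(V)-20$;
\item[(d)] $|G|=7$, $\chi(V)=21$ and $K_V^2=63$;
\item[(e)] $|G|=9$ and $K_V^2=4\chi(V)-18$.
\end{itemize}
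\end{thm}

The main case is the one in which the canonical map of $V$ is birational onto its image $\Si$. Following \cite{CMP}, we start from the quadrics through $\Si$. We need to know that they cut out a threefold $X$. This was predicted by Reid (\cite{Re1}, \cite{Re3}), and it is a case of a conjecture of Eisenbud and Harris. The results of \cite{Ha}, \cite{Ci} and \cite{Pe} cover only a strip along the Castelnuovo line, so we prove what we need in \S\ref{sec:hull}. The argument uses the Clifford factorization of a quadric (cf.\ \cite{BEH}) and a rank estimate of the kind used for tensors in \cite{LO}.

The sectional genus of $X$ is not bounded, so the classification of threefolds used in \cite{CMP} is no longer available. In \S\ref{sec:mmp} we run instead the $G$-equivariant minimal model program for the pair $(X,\frac12\Si)$; a related use of the program for threefolds of low degree appears in \cite{Me}. If it ends with a fibration, then $V$ is a triple cover of a rational surface or has a pencil of genus 3, 4 or 6. If it ends with a Fano threefold, we compare Riemann--Roch with the divisibility conditions imposed by a free action (\S\ref{sec:fano}). The theorems are proved in \S\ref{sec:fund}, and \S\ref{sec:ex} contains the examples.

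\medskip
{\bf Notation and conventions.} Varieties are complex and projective. We write $\chi(S)$ for $\chi(\OO_S)$, and $\sim$, $\equiv$ for linear and numerical equivalence. The identity counts as an \'etale cover. Godeaux and Campedelli surfaces are the minimal surfaces of general type with $p_g=0$ and $K^2=1$, respectively $K^2=2$.

\section{Preliminaries}

\subsection{Free actions}\label{ss:free}
If a finite group $G$ acts freely on a smooth surface $Y$, then equivariant sheaves descend to $Y/G$. Hence $|G|$ divides the Euler characteristic of every equivariant coherent sheaf, the Chern numbers of every equivariant bundle, and the intersection numbers of linearized line bundles. If $Y$ is minimal of general type, then every smooth birational model with a $G$-action dominates $Y$, so the action is free on it as well.

The first lemma is a variant of a lemma of \cite{MP2}.

\begin{lem}\label{pencil}
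Let $G$ act freely on $Y$ and preserve a fibration $Y\to\pp^1$ of genus $\gamma=2$, $3$, $4$ or $6$. Then $G$ is a subgroup of $\{1\}$, $\Z_2^2$, $\Z_3$ or $\Z_5$, respectively.
\end{lem}
\begin{proof}
The order of the stabilizer of a fibre $F$ divides $-\chi(\OO_F)=\gamma-1$. Every element of $G$ fixes a point of $\pp^1$, so its order divides $\gamma-1$. If $\gamma=4$ or $6$, then $G$ has odd order, so it acts on $\pp^1$ through a cyclic group and has a fixed point. If $\gamma=3$, then $G$ is an elementary abelian 2-group and has an orbit of length at most 2 on $\pp^1$.
\end{proof}

The bound on the exponent in the next proof goes back to \cite[Cor.~5.8]{Be}.

\begin{lem}\label{cover}
Let $G$ act freely on $Y$, and let $f\colon Y\to B$ be an equivariant generically finite morphism of degree $k\in\{2,3\}$ onto a smooth rational surface.
\begin{enumerate}
\item $G$ is a subgroup of $\Z_2^3$ if $k=2$, and of $\Z_3^2$ if $k=3$.
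\item If $G=\Z_3^2$ and $c$ is an invariant nef and big class on $B$ with $K_Bc<0$, then $(K_Bc)^2\le 9c^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Blow up a point $b\in B$. The exceptional curve pulls back, on a suitable model of $Y$, to a divisor of square $-k$ that is invariant under the stabilizer of $b$. So the order of this stabilizer divides $k$. Every element of $G$ has a fixed point on $B$, by the holomorphic Lefschetz formula. Hence the exponent of $G$ divides $k$. The Chern numbers of $f^*T_B$ show that $|G|$ divides $k(K_B^2+c_2(B))=12k$, and (1) follows.

(2) Set $\kappa=-K_Bc$ and choose a rational number $0<\lambda<\kappa/c^2$. Then $K_B+\lambda c$ is not pseudoeffective. Run the equivariant minimal model program for it. Each step contracts $(-1)$-curves, keeps $c$ nef and does not decrease $-Kc$.

The program cannot end with a conic bundle. Indeed, a 3-group acting on a conic bundle over $\pp^1$ preserves a fibre and fixes a point of it, whereas stabilizers have order at most 3. So it ends with a del Pezzo surface $B'$ on which the image of $c$ is numerically $-\mu K_{B'}$, with $\lambda\mu<1$. Therefore $\kappa\le\mu K_{B'}^2<9/\lambda$. Now let $\lambda$ tend to $\kappa/c^2$.
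\end{proof}

\subsection{Castelnuovo theory}\label{ss:cast}
We denote by $h_X$ the Hilbert function of $X$. If $Y$ is a general hyperplane section of $X$, then $h_X(k)\ge h_X(k-1)+h_Y(k)$. If $\Ga\subset\pp^{n-1}$ consists of $d$ points in linear general position, then $h_\Ga(k)\ge\min\{d,k(n-1)+1\}$.

A general hyperplane section $\Ga$ of an irreducible nondegenerate curve is in linear general position, and its monodromy is the full symmetric group (\cite[Ch.~III]{ACGH}). Hence a given constructible condition on ordered sets of points holds either for all orderings of $\Ga$ or for none. We refer to this as \emph{symmetry} (cf.\ \cite{Pe}).

\subsection{Terminal threefolds}\label{ss:term}
Let $P$ be a terminal threefold point of index $r$. Near $P$, every $\Q$-Cartier Weil divisor is linearly equivalent to a multiple of $K$ (\cite[Cor.~5.2]{Ka1}). If $r>1$, some exceptional divisor over $P$ has discrepancy $1/r$ (\cite{Ka2}).

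A point of index $r>1$ has a nonempty \emph{basket} of cyclic quotient points. The basket has one element only if $P$ is itself a cyclic quotient point. For a $\Q$-Cartier Weil divisor $M$ on a terminal threefold one has (\cite[\S\S6, 10]{Re2})
\begin{equation}\label{RR}
\chi(M)=\chi(\OO)+\tfrac1{12}M(M-K)(2M-K)+\tfrac1{12}Mc_2+\sum_Q c_Q(M),
\end{equation}
where $Q$ runs over the baskets. If $Q$ has type $\frac1r(1,-1,b)$ and $M\sim iK$ locally, with $i\ge0$, then
\[
c_Q(M)=-i\,\frac{r^2-1}{12r}+\frac12\sum_{k=1}^{i-1}f_Q(k),\qquad
f_Q(k):=\frac{\overline{bk}\,(r-\overline{bk})}{r}.
\]
The bar denotes the residue modulo $r$.

A $\Q$-factorial terminal Fano threefold of Picard number 1 has $(-K)^3\le64$. In the Gorenstein case it is smoothable (\cite{Na}), so the bound for smooth Fano threefolds applies. Otherwise $(-K)^3\le 125/2$ by \cite{Pr1}.

\begin{lem}\label{64}
Let $X$ be a terminal Fano threefold with a $\Q$-Cartier Weil divisor $L\equiv-tK_X$, where $\frac12<t<1$ and $t\ne\frac23$. Then $(-K_X)^3\le64$.
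\end{lem}
\begin{proof}
Take a small $\Q$-factorialization and run the minimal model program. The relation $L\equiv-tK$ persists, and the volume of $-K$ does not decrease. Suppose that the final Mori fibre space has a base of positive dimension. Its general fibre is $\pp^1$ or a smooth del Pezzo surface, and $L$ is Cartier along it. This forces $t\in\{\frac13,\frac12,\frac23\}$. So the base is a point, and the bound above applies.
\end{proof}

\section{Canonical surfaces with $K^2<4p_g-12$}\label{sec:hull}

In this section and in the next two, $V$ is a minimal surface of general type such that:
\begin{itemize}
\item $q(V)=0$ and $D:=4\chi(V)-K_V^2\ge17$;
\item the canonical map of $V$ is birational onto its image $\Si$.
\end{itemize}
Set $n=p_g(V)-2$ and $d=\deg\Si$. Then $\Si\subset\pp^{n+1}$, and
\begin{equation}\label{inv}
\chi(V)=n+3,\qquad d\le K_V^2=4n+12-D\le 4n-5 .
\end{equation}
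Let $\Ga\subset\pp^{n-1}$ be a general linear section of $\Si$ of codimension 2, and fix a vector representing each of its $d$ points. Let $W$ be the space of linear forms on $\pp^{n-1}$, and let $I\subset\Sym^2W$ be the space of quadrics through $\Ga$.

\begin{lem}\label{CB}
There are nonzero constants $\lambda_p$ such that $\sum_{p\in\Ga}\lambda_pF(p)=0$ for every cubic form $F$. In particular $d\ge3n-1$ and $h_\Ga(2)\le d-n$.
\end{lem}
\begin{proof}
Resolve the base points of the moving part of $|K_V|$, and let $C$ be a general member of the resulting free system $|H|$. By adjunction $K_C\sim 2H|_C+Z$ with $Z\ge0$, and $\Ga$ is disjoint from $Z$. A cubic form gives a section of $K_C+\Ga$, and the relation is the residue theorem for this section.

The relation shows that $h_\Ga(3)<d$, so $d\ge 3n-1$. Each $w\in W$ gives the relation $\sum\lambda_pw(p)Q(p)=0$ on quadrics $Q$, so $h_\Ga(2)\le d-n$.
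\end{proof}

A \emph{square root} of a quadric $Q$ is a square matrix $\ell$ of linear forms such that $\ell^2=Q\cdot\mathrm{Id}$. For a subspace $U\subseteq W$, every $Q\in\Sym^2U$ has a square root with entries in $U$. Indeed, write $Q=\sum y_i^2$ and take $\ell=\sum y_ie_i$, where the $e_i$ are anticommuting matrices with $e_i^2=\mathrm{Id}$.

\begin{lem}\label{cliff}
Let $J\subset I$ be a hyperplane, let $Q\in I\setminus J$, and let $\ell$ be a square root of $Q$ of size $r$. After possibly replacing $\ell$ by its transpose, there is a nonzero vector $k\in W^r$ with $\ell k\in J^r$.
\end{lem}
\begin{proof}
For $p\in\Ga$ we have $\ell(p)^2=0$. So $E=\bigoplus_p\im\ell(p)$ has dimension at most $dr/2$. It is dual to $E'=\bigoplus_p\im\ell(p)^T$ under the pairing
\[
\big\langle(\ell(p)a_p)_p,\ (\ell(p)^Tb_p)_p\big\rangle=\sum_p\lambda_p\,b_p^T\ell(p)a_p .
\]
By Lemma \ref{CB}, the images of $\ell\colon W^r\to E$ and $\ell^T\colon W^r\to E'$ are orthogonal. So one of them, say the first, has dimension at most $dr/4<(n-1)r$. Hence there is $k\in W^r\setminus\ell\,\C^r$ with $\ell k\in I^r$. Choose $a\in\C^r$ such that $\ell k-Qa\in J^r$, and replace $k$ by $k-\ell a$.
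\end{proof}

\begin{lem}\label{drop}
Let $x_1,\dots,x_n$ be a basis of $W$, and let $U$ be spanned by some of the $x_i$. Let $Q\in\Sym^2U$, and let $J\subseteq\Sym^2U$ be a subspace. Assume that no monomial $x_i^2$ appears in $Q$ or in an element of $J$. Let $\ell$ be a square root of $Q$ with entries in $U$, and suppose that $\ell k\in J^r$ for some nonzero $k\in U^r$. Then some quadric in $Q+J$ is independent of one of the variables $x_i\in U$.
\end{lem}
\begin{proof}
Let $u=\sum u_ix_i$ be a nonzero entry of $k$. From $Qk=\ell(\ell k)$ we get a relation $\sum_{x_i\in U} x_i(u_iQ-Q_i)=0$ with $Q_i\in J$. A monomial $x_i^2x_j$ can appear only in the $i$-th summand. Hence $u_iQ-Q_i$ does not involve $x_i$. Now choose $i$ with $u_i\neq0$.
\end{proof}

\begin{prop}\label{points}
The scheme defined by $I$ is smooth and of positive dimension at every point of $\Ga$.
\end{prop}
\begin{proof}
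We use coordinates $x_1,\dots,x_n$ whose coordinate points $p_1,\dots,p_n$ lie in $\Ga$. Then no $x_i^2$ appears in an element of $I$.

\medskip
\underline{Step 1:} {\em The scheme is smooth along $\Ga$.}

For $p\in\Ga$, let $W_p\subset W$ consist of the forms vanishing at $p$, and set
\[
Z_p=\{Q\in I: \ W\cdot Q\subseteq W_p\cdot I\}.
\]
For $T\subseteq\Ga$, let $I_T\subseteq I$ consist of the quadrics singular at all points of $T$. It is enough to show that $I_{\{q\}}\subseteq Z_q$ for $q\in\Ga$. For then, by Nakayama's lemma, the ideal of the scheme at $q$ is generated by quadrics with independent differentials.

Suppose this fails, and choose $T\ni q$ maximal with $I_T\not\subseteq Z_q$. Then $|T|<n$, so we may assume that $T$ consists of coordinate points. Let $U$ be the space of linear forms vanishing on $T$, so that $I_T=I\cap\Sym^2U$. By symmetry, a general $Q\in I_T$ lies in no $Z_p$ with $p\in T$. Choose a hyperplane $J\supseteq Z_q$ of $I$ with $Q\notin J$, and a square root $\ell$ of $Q$ with entries in $U$. Let $k$ be given by Lemma \ref{cliff}.

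Every entry $u$ of $k$ satisfies $uQ\in U\cdot I$, because $Qk=\ell(\ell k)$. For $p\in T$ we have $Q\notin Z_p$, so $u(p)=0$. Thus $k\in U^r$ and $\ell k\in(J\cap I_T)^r$. By Lemma \ref{drop}, some quadric in $Q+(J\cap I_T)$ is singular at a further point of $\Ga$. This quadric is not in $Z_q$, contrary to the maximality of $T$.

\medskip
\underline{Step 2:} {\em The dimension is positive.}

Suppose that the dimension at $p_n$ is zero. By Step 1, some quadric in $I$ has the form $x_1x_n+Q'(x_1,\dots,x_{n-1})$. Let $J\subset I$ be the hyperplane of quadrics in which $x_1x_n$ does not appear. For $p_n\in T\subseteq\{p_2,\dots,p_n\}$ set
\[
U_T=\langle x_i:\ i\ge2,\ p_i\notin T\rangle,\qquad I^T=I\cap(x_1W\oplus\Sym^2U_T).
\]
We have $I^{\{p_n\}}\not\subseteq J$. Choose $T$ maximal with $I^T\not\subseteq J$. Let $Q=x_1c+\bar Q$ be general in $I^T$, with $\bar Q\in\Sym^2U_T$. Then $c(p_n)\ne0$, and by symmetry $c(p)\ne0$ for all $p\in T$.

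Let $\bar\ell$ be a square root of $\bar Q$ of size $r$ with entries in $U_T$. Then
\[
\ell=\begin{pmatrix}\bar\ell&x_1\\ c&-\bar\ell\end{pmatrix}
\]
is a square root of $Q$. Its transpose has the same shape once the two blocks are exchanged. So by Lemma \ref{cliff} we may assume that there are $w,w'\in W^r$, not both zero, with
\begin{equation}\label{two}
\bar\ell w+x_1w'\in J^r,\qquad cw-\bar\ell w'\in J^r .
\end{equation}
Evaluating the second relation on $T$ shows that $w$ vanishes on $T$. Hence $w=\bar w+x_1a$ with $\bar w\in U_T^r$ and $a\in\C^r$. The first relation becomes
\[
\bar\ell\bar w+x_1(\bar\ell a+w')\in(J\cap I^T)^r .
\]
If $\bar w\ne0$, apply Lemma \ref{drop} to $\bar Q$ and to the image of $J\cap I^T$ in $\Sym^2U_T$. It gives a quadric in $I^{T'}\setminus J$ for some $T'\supsetneq T$, which is impossible.

So $\bar w=0$. Since $d>2n-2$, the space $I$ contains no nonzero reducible quadric, and therefore $w'=-\bar\ell a$. The second relation in \eqref{two} now reads $Qa\in J^r$. Hence $a=0$ and $w=w'=0$, a contradiction.
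\end{proof}

\begin{thm}\label{hull}
Exactly one irreducible component $X$ of the intersection of the quadrics through $\Si$ contains $\Si$. It is a threefold, it is smooth at the general point of $\Si$, and $\deg X\le d-2n\le 2n-5$.
\end{thm}
\begin{proof}
The surface $\Si$ is linearly normal. So is its general hyperplane section, because $q(V)=0$. Hence every quadric in $I$ extends to a quadric through $\Si$. The scheme $\mathcal H$ cut out by the quadrics through $\Si$ therefore meets $\pp^{n-1}$ in the scheme defined by $I$.

Let $e\ge1$ be the dimension of the latter scheme at $p\in\Ga$. By Proposition \ref{points}, the tangent space of $\mathcal H$ at $p$ has dimension at most $e+2$. The general $\pp^{n-1}$ meets each component of $\mathcal H$ properly, so $\mathcal H$ has dimension $e+2$ at $p$ and is smooth there. This gives the unique component $X$.

The section $X_0=X\cap\pp^{n-1}$ is irreducible and nondegenerate, and it lies on every quadric in $I$. Thus $h_{X_0}(2)\le d-n\le3n-5$. If $e\ge2$, then \S\ref{ss:cast} gives $h_{X_0}(2)\ge3n-3$. So $e=1$, and $h_{X_0}(2)\ge n+\min\{\deg X,2n-3\}$ gives the bound on the degree.
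\end{proof}

\section{The minimal model of $(X,\frac12\Si)$}\label{sec:mmp}

\subsection{The set-up}
From now until the end of \S\ref{sec:fano}, a group $G$ of order $m\ge4$ acts freely on $V$. Our aim is to show that one of the cases of Theorem \ref{free} holds.

The order $m$ divides $n+3$ and $K_V^2$, and $3n-1\le K_V^2\le4n-5$. This excludes $n\le5$, so
\begin{equation}\label{n6}
n\ge6,\qquad K_V^2\ge17 .
\end{equation}

\begin{lem}\label{KF7}
If $V$ has a $G$-invariant pencil $|F|$ without fixed part such that $K_VF\le7$, then $G=\Z_2^2$.
\end{lem}
\begin{proof}
The base scheme of the pencil is invariant and has length $F^2$, so $m$ divides $F^2$. The index theorem gives $F^2\le49/17$, hence $F^2=0$. The Stein factorization is a fibration over $\pp^1$ of genus at most 4, and Lemma \ref{pencil} applies.
\end{proof}

The group $G$ acts on $X$. Let $\tX\to X$ be an equivariant resolution on which the strict transform $\tV$ of $\Si$ is smooth. We replace $\tX$ by a higher model when convenient. Let $H$ be the pull back of the hyperplane class, let $Y\in|H|$ be general, and let $C\subset Y$ be a general curve section, of genus $g$.

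We have $h^0(C,H)\ge n$ and $H^3\le 2n-5$. By Clifford's theorem $H|_C$ is nonspecial, so $h^0(C,H)=H^3+1-g$. Adjunction then gives
\begin{equation}\label{neg}
(2K_{\tX}+\tV)H^2=d-4h^0(C,H)<0,\qquad K_YH=H^3-2h^0(C,H)<0 .
\end{equation}
In particular $Y$ is ruled, and $K_{\tX}+\frac12\tV$ is not pseudoeffective.

Run the $G$-equivariant minimal model program for the terminal pair $(\tX,\frac12\tV)$ (see \cite{KM}, \cite{Pr2}). The surface $\tV$ is not uniruled, so it is never contracted and the pair stays terminal. We reach a terminal pair $(X',\frac12V')$ and a $G$-Mori fibre space $X'\to Z$. This means that invariant Weil divisors on $X'$ are $\Q$-Cartier, that the invariant relative Picard number is 1, and that $-(2K_{X'}+V')$ is relatively ample.

The surface $V'$ is normal. Indeed, it is Cohen--Macaulay by \cite[Cor.~5.25]{KM}, and terminality forces its multiplicity along any curve to be less than 2.

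Since $V'$ is not uniruled, it is not a union of fibres. So it is relatively ample and dominates $Z$. Hence $Z=\pp^1$ if $\dim Z=1$. If $\dim Z=2$, then $Z$ is dominated by the regular surface $V$ and by the ruled surface $Y$, so it is rational. In all cases $\tX$ is rationally connected.

\begin{lem}\label{num}
One has:
\begin{enumerate}
\item $H^3=n-1+g$, and hence $d\ge3n-1+g$;
\item $-(2K_{\tX}+\tV)H^2=4n-d\ge D-12$, with equality only if $d=K_V^2$;
\item $K_{\tX}+\tV\sim H+\Delta$ with $\Delta\ge0$;
\item $h^0(K_{\tX}+2H)=g$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $h^i(\OO_{\tX})=0$ for $i>0$. By Kawamata--Viehweg vanishing $q(Y)=0$, so $Y$ is rational. Since $(H-\tV)H^2<0$, the space $H^0(\tX,H)$ injects into $H^0(K_{\tV})$, and so it has dimension $n+2$. Thus $h^0(C,H)=n$. Now (1) and (2) follow from Theorem \ref{hull}, \eqref{inv} and \eqref{neg}.

From $H^2(Y,H)=0$ we get $H^2(\tX,H)=0$, that is, $H^1(K_{\tX}-H)=0$. So a nonzero section of $K_{\tV}-H$ lifts to $\tX$, which proves (3).

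Finally $h^0(K_{\tX}+H)=h^1(K_{\tX}+H)=0$. Therefore $h^0(K_{\tX}+2H)=h^0(K_Y+H)=g$.
\end{proof}

\subsection{Fibrations}

\begin{prop}\label{dim1}
If $\dim Z=1$, then either $G=\Z_2^2$, or $m=5$ and $D=20$.
\end{prop}
\begin{proof}
A general fibre $\Phi$ is a smooth del Pezzo surface. The surface $V'$ cuts on it a smooth connected curve numerically equivalent to $-\mu K_\Phi$, with $0<\mu<2$. This curve has genus at least 2, so $\mu>1$. It is therefore a plane quartic, a curve of type $(3,3)$ on a quadric, or a plane quintic.

By Lemma \ref{pencil}, either $G=\Z_2^2$, or $m=5$ and the curves are plane quintics. A relatively minimal fibration whose general fibre is a smooth plane quintic satisfies $K_f^2\ge4\chi_f$ (\cite[Thm.~3.1]{En}). Here this gives $K_V^2+40\ge4(\chi(V)+5)$, that is, $D\le20$. Since 5 divides $D$, we have $D=20$.
\end{proof}

\begin{prop}\label{dim2}
If $\dim Z=2$, then $m=9$ and $D=18$.
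\end{prop}
\begin{proof}
Let $R\subset\tX$ be the transform of a general fibre. Then $K_{\tX}R=-2$ and $\tV R\le3$. Lemma \ref{num}(3) gives $1\le HR\le\tV R-2$. So $R$ maps to a line and $\tV R=3$. By Lemma \ref{cover}, $G=\Z_3^2$. It remains to show that $D<27$.

On a suitable smooth equivariant model $B$ of $Z$, these lines define a globally generated bundle $\mathcal E$ of rank 2. We get a projection $p\colon P=\pp(\mathcal E)\to B$ and a birational morphism $P\to X$. Put
\[
c=c_1(\mathcal E),\qquad c_2=c_2(\mathcal E)\ge0,\qquad s=c^2=H^3+c_2,\qquad\kappa=-K_Bc .
\]
Write the class of the transform of $\Si$ on $P$ as $3H-p^*w$, and set $u=wc$. Since $K_P=-2H+p^*(K_B+c)$, Lemma \ref{num}(2) gives
\begin{equation}\label{triple}
5\le D-12\le 2\kappa-s-c_2+u .
\end{equation}
By Lemma \ref{num}(3), $K_B+c-w$ is effective, so $u\le s-\kappa$. Hence $\kappa\ge5$, and Lemma \ref{cover}(2) gives $\kappa^2\le9s$.

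If $u\le0$, then $D-12\le2\kappa-\kappa^2/9\le9$. Assume that $u>0$. The index theorem for $H$ and $p^*c$ on $\tV$ reads
\[
3s\,(3s-3c_2-u)\le(3s-u)^2,\qquad\text{that is,}\qquad c_2\ge\frac u3-\frac{u^2}{9s}.
\]
Substitute this in \eqref{triple}, and use $u\le s-\kappa$ and then $s\ge\kappa^2/9$. We obtain
\[
D-12\le\frac{10\kappa}9-\frac{2s}9+\frac{\kappa^2}{9s}\le\frac{10\kappa}9-\frac{2\kappa^2}{81}+1\le\frac{27}2 .\qedhere
\]
\end{proof}

\subsection{Small sectional genus}

\begin{prop}\label{g01}
If $g=0$, then $G=\Z_2^2$. If $g=1$, then $m=9$ and $D=18$.
\end{prop}
\begin{proof}
Let $g=0$. Then $X$ has minimal degree $n-1\ge5$. So it is a rational normal scroll of type $a_1\ge a_2\ge a_3\ge0$ with $\sum a_i=n-1$, and it has a unique ruling by planes (\cite{EH}). This ruling gives an invariant pencil $|F|$ on $\tV$, which we may assume to be free. Let $K$ be the pull back of $K_V$ to $\tV$. By Lemma \ref{KF7} it suffices to exclude $KF\ge8$. We use the method of Xiao (\cite{Xi}).

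Let $y_1,y_2$ be the sections of $H-a_1F$ and $H-a_2F$ given by the first two summands of the scroll. Let $N$ be the moving part of the system on $\tV$ spanned by $y_2$ and $y_1H^0(\OO_{\pp^1}(a_1-a_2))$. The components of a general $F$ are not hyperelliptic, since the canonical map is birational. Hence $NF\ge3$. Also $HF\ge5$, for otherwise $F$ is a plane quartic and $KF\le4$.

If $P$ and $P'$ are nef and $P-P'-aF$ is effective, then $P^2\ge P'^2+a(P+P')F$. Applying this to the sequence $K$, $H-a_3F$, $N$, $0$ gives
\[
K^2\ge13a_3+8(a_2-a_3)+3(a_1-a_2)=3a_1+5a_2+5a_3 .
\]
In addition $K^2\ge a_1KF\ge8a_1$. Combining the two inequalities with weights $\frac45$ and $\frac15$ gives $K^2\ge4n-4$, contrary to \eqref{inv}.

Let $g=1$. A general hyperplane section of $X$ is a del Pezzo surface of degree $n$, so $6\le n\le9$. The order $m$ divides $n+3$ and $K_V^2$, and $3n\le K_V^2\le4n-5$. This excludes $n=7,8$. For $n=6$ it gives $m=9$ and $K_V^2=18$, so $D=18$.

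If $n=9$, the section is the third Veronese embedding of $\pp^2$. By a theorem of Scorza (\cite{Sc}), a threefold with such a hyperplane section is a cone. Projection from the vertex gives an equivariant dominant map $V\dashrightarrow\pp^2$ of degree at most $d/9<4$. The degree is 3, because the canonical map is birational. By Lemma \ref{cover} we get $m=9$, which does not divide $\chi(V)=12$.
\end{proof}

\section{Free actions on surfaces in Fano threefolds}\label{sec:fano}

In this section we assume that $Z$ is a point and $g\ge2$. Then $X'$ is a terminal Fano threefold. Write
\[
K'=K_{X'},\qquad L=K'+V'\equiv-tK',\qquad v=(-K')^3,\qquad \xi=t^2(1-t)v .
\]
We have $t<1$, since $-(K'+L)$ is ample. By Lemma \ref{num}(3) and (4), $h^0(K'+2L)\ge2$, so $t>\frac12$. We may assume that there is a morphism $\pi\colon\tX\to X'$.

\begin{lem}\label{xi}
One has $D-12\le\xi$. If equality holds, then $K_V^2=t^2(1+t)v$.
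\end{lem}
\begin{proof}
By terminality, $2K_{\tX}+\tV=\pi^*(K'+L)+E$, where $E\ge0$ contains every exceptional divisor. By Lemma \ref{num}(3) and the negativity lemma, $\pi^*L-H$ is $\Q$-linearly equivalent to an effective divisor. Both $\pi^*L$ and $H$ are nef, so $\pi^*L\cdot H^2\le L^3$. Now Lemma \ref{num}(2) gives
\[
D-12\le4n-d=\tfrac{1-t}t\,\pi^*L\cdot H^2-EH^2\le\tfrac{1-t}t\,L^3=\xi .
\]
In case of equality we have $d=K_V^2$ and $\pi^*L\cdot H^2=L^3$, and $H^2$ vanishes on every exceptional divisor. Then $d=\tV H^2=\pi^*V'\cdot H^2=t^2(1+t)v$.
\end{proof}

\begin{lem}\label{local}
The divisor $L$ is Cartier along $V'$. No cyclic quotient singularity of $X'$ that lies on $V'$ is fixed by $G$.
\end{lem}
\begin{proof}
Let $P\in V'$ be a point of index $r$ of $X'$. By \S\ref{ss:term}, $V'\sim iK'$ near $P$ for some $i$, so we may assume that $r>1$. Consider a divisor over $P$ of discrepancy $1/r$. The multiplicity of $V'$ along it is positive and congruent to $-i/r$ modulo $\Z$. It is less than $2/r$, because $(X',\frac12V')$ is terminal. So it equals $1/r$, and $i\equiv-1$ modulo $r$. Thus $L$ is Cartier at $P$.

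If $P$ has type $\frac1r(a,r-a,1)$, apply this to the weighted blow up with these weights. It shows that the equation of $V'$ on the smooth cover has a linear term. So $(V',P)$ is a quotient singularity, and the reduced fibre of $\tV\to V'$ over $P$ has $\chi(\OO)=1$. By \S\ref{ss:free}, this fibre is not $G$-invariant.
\end{proof}

\begin{lem}\label{sigma}
One has
\begin{equation}\label{key}
(1-t)^2(2t-1)\,v=2-\sigma,\qquad\sigma=\sum_Q\sigma_Q,
\end{equation}
where $Q$ runs over the baskets of $X'$. Each $\sigma_Q$ is either $0$ or at least $\frac25$, and $\sigma_Q\ge\frac12$ if $Q$ comes from a point of $V'$. Moreover $v\le64$.
\end{lem}
\begin{proof}
Let $M=K'+L\equiv(1-t)K'$. Since $0<2(1-t)<1$, Kawamata--Viehweg vanishing gives $\chi(M)=\chi(2M)=0$. By \eqref{RR},
\[
1=\chi(2M)-2\chi(M)+\chi(\OO)=M^3-\tfrac12M^2K'+\sum_Q\big(c_Q(2M)-2c_Q(M)\big).
\]
This is \eqref{key}, with $\sigma_Q=2c_Q(2M)-4c_Q(M)$.

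Let $Q$ have type $\frac1r(1,-1,b)$ with $0<b\le r/2$. At a point of $V'$ we have $M\sim K'$ by Lemma \ref{local}, so $\sigma_Q=b(r-b)/r\ge\frac12$. Away from $V'$ we have $M\sim2K'$, so
\[
\sigma_Q=f_Q(2)+f_Q(3)-f_Q(1)=
\begin{cases}4b(r-3b)/r&\text{if }3b\le r,\\ 2(3b-r)(r-2b)/r&\text{if }3b>r.\end{cases}
\]
The first expression is $0$ or at least 1. The second is $0$ or at least $\frac25$, as one sees from $r=2(3b-r)+3(r-2b)$.

If $t=\frac23$, then \eqref{key} gives $v\le54$. Otherwise $v\le64$ by Lemma \ref{64}.
\end{proof}

\begin{prop}\label{fano}
One of the cases {\rm(a), (c), (d), (e)} of Theorem \ref{free} holds.
\end{prop}
\begin{proof}
By Lemmas \ref{xi} and \ref{sigma}, $D-12\le\frac4{27}\cdot64<10$. So $17\le D\le21$, and $m$ divides $D$. If $m=5$ or $m=9$, we are in case (c) or (e). We may therefore assume that $(D,m)$ is one of
\begin{equation}\label{list}
\begin{gathered}
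(17,17),\ (18,6),\ (18,18),\ (19,19),\\ (20,4),\ (20,10),\ (20,20),\ (21,7),\ (21,21).
\end{gathered}
\end{equation}
Set $z=t/(1-t)>1$ and $j=t(1-t^2)v=\xi(2z+1)/z$.

\medskip
\underline{Step 1:} {\em The numbers $j$ and $zj$ are multiples of $m$. Moreover $j\in\{D,24\}$ and $z<5$.}

Since $V'$ is normal, there is an equivariant resolution $\hat X\to X'$ that is an isomorphism outside a finite set and on which the transform $\hat V$ of $V'$ is smooth. By Lemma \ref{local}, $L$ pulls back to a linearized line bundle $\Lambda$ on $\hat V$. We have
\[
\Lambda^2=L^2V'=t^2(1+t)v=zj,\qquad-\Lambda\cdot K_{\hat X}|_{\hat V}=-LK'V'=t(1+t)v=zj+j .
\]
Both numbers are multiples of $m$.

From $v\le64$ we get $j\le128/(3\sqrt3)<25$. On the other hand $j>2\xi\ge2D-24$. Inspection of \eqref{list} gives $j=D$ or $j=24$. Finally, $t(1-t^2)\ge17/64$ implies $t<\frac56$, that is, $z<5$.

\medskip
\underline{Step 2:} {\em The threefold $X'$ is Gorenstein along $V'$.}

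Formula \eqref{key} can be written as
\[
2-\sigma=\frac{j(z-1)}{z(2z+1)} .
\]
We claim that $\sigma<1$, that is, $j(z-1)>z(2z+1)$. By convexity, it is enough to check this at the ends of an interval containing $z$. It holds at $z=5$, since $j\ge17$. For the lower end, note that $z\ge1+m/j$ by Step 1.
\begin{itemize}
\item If $j=24$, then $z\ge\frac76$, and $4>\frac{35}9$.
\item If $j=D$ and $m\ne4$, then $z\ge\frac43$, and $\frac{17}3>\frac{44}9$.
\item If $j=D=20$ and $m=4$, then $\xi\ge8$ gives $z\ge2$, and $20>10$.
\end{itemize}
So $\sigma<1$. By Lemma \ref{sigma}, at most one basket point comes from $V'$. Such a point would be a cyclic quotient singularity fixed by $G$, which Lemma \ref{local} excludes.

\medskip
\underline{Step 3:} {\em There are four numerical possibilities.}

Write $t=\beta/\alpha$ in lowest terms. Some integral combination $A$ of $K'$ and $L$ satisfies $-K'\equiv\alpha A$ and $L\equiv\beta A$. By Step 2, it induces a linearized line bundle on $\hat V$. Hence $a:=A^2V'$ is a multiple of $m$. We have
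\[
17\le j=(\alpha-\beta)\beta a\le24,\qquad v=\frac{\alpha^3a}{\alpha+\beta}\le64 .
\]
Since $a\ge4$ and $1<z<5$, the pair $(\alpha,\beta)$ is $(3,2)$, $(4,3)$, $(5,4)$ or $(5,3)$. For $(5,4)$ we get $a\ge5$ and $v>64$. For the other pairs, the two inequalities and \eqref{list} leave
\[
(\alpha,\beta,a)=(3,2,10),\quad(4,3,6),\quad(4,3,7),\quad(5,3,4),
\]
with $m=a$ in each case.

\medskip
\underline{Step 4:} {\em Conclusion.}

In case $(3,2,10)$, Riemann--Roch on $\hat V$ gives $\chi(A)-\chi(\OO_{\hat V})=(a-2a)/2=-5$. This is not a multiple of 10.

In case $(4,3,6)$ we have $v=384/7$, and \eqref{key} gives $\sigma=\frac27$. This contradicts Lemma \ref{sigma}.

In case $(4,3,7)$ we have $v=64$, $\xi=9$ and $D=21$. So equality holds in Lemma \ref{xi}, and $K_V^2=63$. This is case (d).

In case $(5,3,4)$ we have $D=20$. Since $\Lambda$ is the pull back of $\omega_{V'}$, we have $K_V^2\le\Lambda^2=36$. By Lemma \ref{num}(1),
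\[
3n+1\le 3n-1+g\le d\le K_V^2=4n-8\le36 .
\]
As 4 divides $n+3$, we get $n=9$, $g=2$, $\deg X=10$ and $d=K_V^2=28$. In particular $|K_V|$ is free.

The estimates of \S\ref{ss:cast} give $h_X(3)\ge98$, while $h^0(3K_V)=96$. So some cubic contains $\Si$ but not $X$. By Lemma \ref{num}(4), $|K_{\tX}+2H|$ is an invariant pencil. Its members have degree $(K_{\tX}+2H)H^2=2$, so none of them contains $\tV$. The moving part $F$ of the induced pencil on $V$ lies in the intersection of such a member with the cubic. Hence $K_VF\le6$, and $G=\Z_2^2$ by Lemma \ref{KF7}.
\end{proof}

\section{The fundamental group of surfaces with $K^2<4\chi$}\label{sec:fund}

\begin{proof}[Proof of Theorem \ref{free}]
The group $G$ is finite, and we may assume that $|G|\ge4$. If the canonical map is birational, the result follows from Propositions \ref{dim1}, \ref{dim2}, \ref{g01} and \ref{fano}. Assume that it is not. As before set $n=p_g(V)-2$, so that $K_V^2\le4n-5$. Noether's inequality gives $n\ge3$.

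Suppose that the canonical image is a curve. Since $q(V)=0$, the moving part of $|K_V|$ is $|(n+1)F|$ for an invariant pencil $|F|$. Then $K_VF\le3$ and $(n+1)F^2\le K_VF$. So $|F|$ is a free pencil of genus 2, contrary to Lemma \ref{pencil}.

The canonical image is therefore a surface $\Si\subset\pp^{n+1}$ of degree $s\ge n$, and the canonical map has degree 2 or 3. Thus $s<2n$, and $\Si$ is ruled by \cite[Lemme~1.4]{Be}. It is rational because $q(V)=0$. If the degree is 2, Lemma \ref{cover} gives case (a) or (b).

If the degree is 3, then $G=\Z_3^2$. Let $c$ be the hyperplane class on an equivariant resolution $B$ of $\Si$, and set $\kappa=-K_Bc$. By Clifford's theorem, $c$ is nonspecial on a general hyperplane section, so $n+1\le(s+\kappa)/2$. Hence
\[
3s\le4n-5\le2s+2\kappa-9 .
\]
In particular $\kappa>0$, and Lemma \ref{cover}(2) gives $\kappa^2\le9s\le18\kappa-81$. This forces $\kappa=s=9$ and $n=8$. But then $\chi(V)=11$ is not a multiple of 9.
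\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite quotient $G'$ of $\pionealg(S)$ acts freely on a minimal regular surface $V$ with $4\chi(V)-K_V^2=|G'|\delta$. So either $|G'|\delta\le16$, or Theorem \ref{free} applies. In both cases $|G'|\le16$. Hence $\pionealg(S)$ is finite, and the statement follows by taking $G'=\pionealg(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Here $\delta\ge\chi(S)+1\ge2$, and exception (3) of Theorem \ref{main} does not occur. If the order is at least 6, then either $\delta=2$ or the group is $\Z_2^3$. In the first case $\chi(S)=1$ and $K_S^2=2$. In the second case the same conclusion is given by \cite[Thm.~1.2]{CMP}.

If the order is 5, then $\delta\le4$. This leaves the four pairs of the statement and the pair $(2,4)$, which is excluded by \cite[Thm.~1.1]{MP2}. Godeaux and Campedelli surfaces with group $\Z_5$ are known (see \cite{BCP}). The pairs $(3,8)$ and $(2,5)$ are realized in Examples \ref{ex1} and \ref{ex2}.
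\end{proof}

\section{Examples}\label{sec:ex}

Exception (4) of Theorem \ref{main} is realized by the Campedelli surfaces with a group of order 9 (see \cite{BCP}). Exceptions (2) and (3) arise from Godeaux's classical construction.

\begin{ex}\label{ex1}
Let $\Z_7$ act on $\pp^3$ with weights $0,1,2,3$. It acts freely on the Fermat septic, and the quotient has $\chi=3$, $K^2=9$ and fundamental group $\Z_7$.

Let $\Z_5$ act on $\pp^4$ with weights $0,\dots,4$. It acts freely on the smooth intersection of the quadric $x_0^2+x_1x_4+x_2x_3=0$ with a general invariant quintic. The quotient has $\chi=3$, $K^2=8$ and fundamental group $\Z_5$.
\end{ex}

The next example is in the spirit of the $\Z_7$-quotients in \cite{Fa}. Nodal intersections of two Grassmannians with a symmetry of order 5 appear in \cite{GP}.

\begin{ex}\label{ex2}
Let $\Z_5$ act on $\C^5$ with weights $0,\dots,4$. Then $\bigwedge^2\C^5$ is the sum of five eigenspaces $E_c$ of dimension 2. The orbits of $T=\prod GL(E_c)$ on $\pp^9$ are the sets $O_I$ of points whose nonzero components are indexed by $I\subseteq\Z_5$. One has $\dim O_I=2|I|-1$.

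Let $\Gr=\Gr(2,5)\subset\pp^9$. We claim that $\dim(\Gr\cap O_I)\le|I|-1$ for $|I|\le3$, and that $\Gr$ is transverse to $O_I$ for $|I|=4$. The affine group of $\Z_5$ acts doubly transitively on the $E_c$, so it suffices to check one $I$ of each size.

For $|I|=4$, take $p_{14}=p_{23}=0$. The only hyperplanes of this pencil tangent to $\Gr$ are the two coordinate ones, and their contact loci miss $O_I$. For $|I|=3$, add $p_{01}=p_{24}=0$. The Pl\"ucker relations become
\[
p_{03}p_{12}-p_{02}p_{13}=p_{04}p_{12}=p_{04}p_{13}=p_{02}p_{34}=p_{12}p_{34}=0,
\]
and they define a surface. Adding $p_{04}=p_{13}=0$ leaves a curve, and adding also $p_{03}=p_{12}=0$ leaves two points.

Let $\tau\in T$ be general and set $Y=\Gr\cap\,\tau\Gr$. By Kleiman's transversality theorem, $Y$ misses $O_I$ for $|I|\le3$, meets $O_I$ in a smooth curve for $|I|=4$, and is smooth on the open orbit. So $Y$ is a smooth threefold on which $\Z_5$ acts freely. It is a simply connected Calabi--Yau threefold of degree 25 (\cite{OR}).

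A general hyperplane of the pencil $\langle p_{14},p_{23}\rangle$ cuts an invariant surface $V\subset Y$. It is smooth by Bertini's theorem, because the base scheme is a smooth curve. It is simply connected, with $K_V^2=25$ and $p_g(V)=9$. Thus $V/\Z_5$ has $\chi=2$, $K^2=5$ and fundamental group $\Z_5$.
\end{ex}

\begin{ex}\label{ex3}
We construct surfaces with $\pionealg=\Z_2^3$, $\chi=2k$ and $K^2=7k-1$ for every $k\ge4$. They have $\delta=k+1$.

Let $G_0=\Z_2^2\subset PGL_2$ act diagonally on $\pp^1\times\pp^1$, and linearize $L_1=\OO(1,1)$. Linearize $L_2=\OO(3,4k+1)$ so that $L_1\otimes L_2=T_1^{2}\otimes T_2^{2k+1}$, where $T_1,T_2$ are the tangent bundles of the factors. Each nontrivial element of $G_0$ has four fixed points, and at each of them it acts on $L_1\otimes L_2$ by $-1$.

A general invariant section $f$ of $L_1^2$ defines a smooth elliptic curve $C$ on which $G_0$ acts freely. The bundle $L_2|_C$ descends to a bundle of degree $2k+2$ on $C/G_0$, and $H^1(L_2\otimes L_1^{-2})=0$. So there is an invariant section $b$ of $L_2$ that cuts on $C$ twice a reduced divisor of degree $4k+4$. Let $e$ be a general invariant section of $L_2^2\otimes L_1^{-4}$. These sections have no common zero, since they include the squares of the eigensections of $L_2\otimes L_1^{-2}$. Define $V_0\subset L_1\oplus L_2$ by
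\[
y^2=f,\qquad w^2=b^2+f^2e .
\]
By Bertini's theorem, $V_0$ is singular only at the $4k+4$ points $f=b=0$. At these points the leading terms of the equation are $w^2=(x^2+\beta y^2)^2+e_0y^4$, with $e_0$ general. So they are simple elliptic singularities of degree 2. Let $V$ be the minimal resolution.

The dualizing sheaf of $V_0$ is the pull back of $\OO(2,4k)$, and $p_g(V_0)=20k+3$. The singular points lie on $C$ and impose independent conditions on $\OO(2,4k)$. Hence
\[
q(V)=0,\qquad\chi(V)=16k,\qquad K_V^2=64k-2(4k+4)=56k-8 .
\]
The multiples of $f$ give canonical divisors supported on general fibres of a ruling, on the exceptional curves and on the two curves $y=0$, $w=\pm b$. The degree of $K_V$ on each of these curves is positive, so $V$ is minimal.

Let $h$ be the involution $(y,w)\mapsto(-y,-w)$. On $V_0$ it fixes only the singular points, and the local equation shows that it acts freely on their exceptional curves. Over a fixed point of a nontrivial element of $G_0$ we have $yw\ne0$, and both lifts of this element to $G_0\times\langle h\rangle$ change the sign of $yw$. So $G_0\times\langle h\rangle=\Z_2^3$ acts freely on $V$, and the quotient $S$ has the stated invariants.

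Finally, suppose that $V$ has an irregular Galois \'etale cover. By the Severi inequality (\cite{Pa}), the Albanese map of this cover is a pencil. By the slope inequality (\cite{Xi}), its genus is at most 7, since $K^2/\chi<7/2$. It descends to a fibration of $V$ with fibre $F'$ such that $K_VF'\le12$. On the other hand, one of the rulings induces a fibration $V\to\pp^1$ of genus 5, with fibre $F$ and no multiple fibres. Since $K_V^2>200$, the index theorem applied to $F+F'$ gives $FF'=0$, so the two fibrations coincide. The base of the Albanese pencil is then an \'etale cover of $\pp^1$, which is absurd. Hence $S$ has no irregular \'etale cover, and $\pionealg(S)=\Z_2^3$ by Theorem \ref{main}.
\end{ex}

\end{document}
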